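# Isometric Cayley trees for fundamental groups of one-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Zastrow constructed a generalized Cayley graph for the fundamental group of a one-dimensional path-connected compact metric space. It is an ℝ-tree on which the group acts by homeomorphisms. We make this same action isometric, without assuming compactness, using a word length with values in an ordered abelian group. We then determine, for every such compact (or Polish) space, exactly which lexicographic powers of ℝ can serve as the value group. The lower bounds hold for all free actions of the abstract group. In particular, the Hawaiian earring group acts freely on no ℝⁿ-tree, and for the Menger curve no Borel ordered group suffices.

## 1. Introduction

Throughout, $(X,d_X)$ is a path-connected metric space of covering dimension at most one, and $G=\pi_1(X,x_0)$. Let $T$ be the set of homotopy classes of paths starting at $x_0$, with endpoint map $\pi:T\to X$. The group $G$ acts freely on $T$. With its usual topology, $T$ is uniquely arcwise connected (§2), and we write $[p,q]$ for its arcs.

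Let $\Lambda$ be a totally ordered abelian group. A group is *$\Lambda$-free* if it acts on a $\Lambda$-tree by isometries, freely and without inversions. For an ordinal $\alpha$, the group $\mathbb R^\alpha$ of all functions $\alpha\to\mathbb R$ is ordered by the sign of the first nonzero coordinate.

### Previous results

Cannon and Conner asked for a tree-like Cayley graph of $G$ [CC2, Question 3.9.1]. For compact $X$, Fischer and Zastrow [FZ2] described $T$ by sequences of words and gave it an ℝ-tree metric by a weighted word length. Their action is only by homeomorphisms. For the Hawaiian earring and the Menger curve, no compatible ℝ-tree metric is invariant [FZ1, FZ3].

For the Hawaiian earring, LaBuz [L], following a suggestion in [CC1], constructed an invariant $\mathbb R^\omega$-valued tree metric on $T$ and a free action on a $\mathbb Z^\omega$-tree. He treated the other big free groups similarly, and asked whether an ℝ-tree is possible.

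Berestovskii and Plaut [BP] obtained free isometric actions on ℝ-trees for groups of *rectifiable* loops. It is also known that every locally free group is $\Lambda$-free for some ultrapower $\Lambda$ of $\mathbb Z$ [Ch, Chapter 5]. This applies to $G$, but does not supply a metric compatible with the arcs of $T$.

### New results

An *invariant $\Lambda$-length* is a symmetric $G$-invariant function $d:T\times T\to\Lambda$ such that $d(p,q)>0$ for $p\ne q$, and
$$d(p,r)=d(p,q)+d(q,r)\qquad\text{whenever }q\in[p,r].$$

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Let $\Lambda_{\mathcal U}$ be $\mathbb Z^{\mathbb N}$ modulo the sequences that are bounded on some member of $\mathcal U$. A class is positive if it tends to $+\infty$ along $\mathcal U$.

**Theorem A.** *For every $X$, the tree $T$ has an invariant $\Lambda_{\mathcal U}$-length. It is a $0$-hyperbolic metric whose metric intervals are exactly the arcs of $T$. The isometric action on $T$ extends to a free action without inversions on a $\Lambda_{\mathcal U}$-tree.*

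*For compact $X$ one may take, in the notation of [FZ2],*
$$d(\xi,\eta)=\#\overline\xi+\#\overline\eta-2\,\#(\overline\xi\Cap\overline\eta),\tag{1}$$
*where $\#$ sends a word sequence to the class of its sequence of letter counts.*

Formula (1) is that of [FZ2, Theorem B], with the weighted length replaced by a growth rate. The tree, its word calculus and the action are unchanged, and the action of [FZ2, Theorem D] becomes isometric.

Most of our work concerns how small $\Lambda$ can be. For $Y\subseteq X$, let $w(Y)$ be the set of $y\in Y$ at which arbitrarily small essential loops in $Y$ are based. The iterated wild sets, studied in [BM], are
$$X^0=X,\qquad X^{\beta+1}=w(X^\beta),\qquad X^\beta=\bigcap_{\gamma<\beta}X^\gamma\quad(\beta\text{ a limit}).$$
Suppose some $X^\kappa$ is empty, and take the least such $\kappa$. Define ordinals $h\le h^+$ as follows, where $\omega\beta$ means $\beta$ copies of $\omega$.

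| Case | $h$ | $h^+$ |
|---|---|---|
| $\kappa$ is a limit | $\omega\kappa$ | $\omega\kappa$ |
| $\kappa=\beta+1$, and $X^\beta$ contains no arc | $\omega\beta$ | $\omega\beta$ |
| $\kappa=\beta+1$, and $X^\beta$ contains an arc but no essential loop | $\omega\beta$ | $\omega\beta+1$ |
| $\kappa=\beta+1$, and $X^\beta$ contains an essential loop | $\omega\beta+1$ | $\omega\beta+1$ |

For positive $\lambda,\mu\in\Lambda$, write $\lambda\ll\mu$ if $n\lambda<\mu$ for all $n$. A *chain of type $\alpha$* is a $\ll$-decreasing family indexed by the ordinal $\alpha$. Thus $\mathbb R^\alpha$ has a chain of type $\alpha'$ exactly when $\alpha'\le\alpha$.

**Theorem B.**

1. *If some $X^\kappa$ is empty, then $T$ has an invariant $\mathbb R^{h^+}$-length and $G$ is $\mathbb R^h$-free.*
2. *Let $\beta$ be countable and $X^\beta\neq\emptyset$. If $G$ is $\Lambda$-free, then $\Lambda$ has a chain of type $\omega\beta$. It has one of type $\omega\beta+1$ if, in addition, $X^\beta$ contains an essential loop, or if $X^\beta$ contains an arc and $T$ has an invariant $\Lambda$-length.*

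*Consequently, if $\kappa$ is countable, then for every ordinal $\alpha$,*
$$G\text{ is }\mathbb R^\alpha\text{-free}\iff\alpha\ge h,\qquad T\text{ has an invariant }\mathbb R^\alpha\text{-length}\iff\alpha\ge h^+.$$

No continuity, and no relation to $T$, is assumed of the free action in part 2.

Call $\Lambda$ *large* if it contains a $\ll$-increasing family indexed by the lexicographic order $\omega_1\times\mathbb Q$. No $\mathbb R^\alpha$ is large. The next theorem covers the remaining Polish spaces.

**Theorem C.** *If $X$ is Polish, for example compact, the following are equivalent.*

- (a) *$X^\kappa=\emptyset$ for some countable $\kappa$.*
- (b) *$X$ contains no Peano continuum $P$ with $w(P)=P$.*
- (c) *$G$ is $\Lambda$-free for some $\Lambda$ with countably many archimedean classes.*
- (d) *$G$ is $\Lambda$-free for some $\Lambda$ whose order is isomorphic to a Borel linear order.*
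- (e) *$G$ is $\Lambda$-free for some $\Lambda$ that is not large.*

The Menger curve and the Sierpiński carpet and gasket fail (b). So the group in Theorem A cannot be replaced by any Borel ordered group.

**Corollary D.** *For every $X$, the group $G$ is $\mathbb R$-free if and only if it is $\mathbb R^n$-free for some finite $n$, if and only if $w(X)=\emptyset$.*

This follows from Theorem B, using $\kappa=1$ in part 1 and $\beta=1$ in part 2. It answers LaBuz's question negatively for free actions, and shows that his exponent $\omega$ is optimal.

Our lower bound uses Higman's idea of infinitely nested equations [Hi]. Eda's work on homomorphisms from wild fundamental groups [E], and that of Bogopolski and Corson on acylindrical actions [BC], are precedents for §§5–6.

## 2. The tree and the proof of Theorem A

A path is *reduced* if it is constant or if its restriction to no nondegenerate interval is a null-homotopic loop. We use three standard facts [CF; CC2, §3].

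- **(F1)** A null-homotopic loop is null-homotopic within its image.
- **(F2)** Every path is homotopic, within its image, to a reduced path. Each homotopy class contains only one reduced path, up to reparametrization.
- **(F3)** Every finitely generated subgroup of $G$ is free.

These pass from compact spaces to general $X$ because paths and homotopies have compact images. We also use the theorem that a metrizable, uniquely arcwise connected, locally arcwise connected space has a compatible ℝ-tree metric [MO, Theorem 5.1].

For $p,q\in T$, let $\alpha_{pq}$ be the reduced path in the class $p^{-1}q$, and let $\rho(p,q)$ be the diameter of its image. By (F2), $\rho$ is an invariant metric. It induces the usual topology of $T$; compare [FZ1].

For any path $\alpha$ from $\pi p$, the lift $t\mapsto p\cdot[\alpha|_{[0,t]}]$ is continuous. It is injective exactly when $\alpha$ is reduced and nonconstant. Let $[p,q]$ be the image of the lift of $\alpha_{pq}$.

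The set $[p,q]\cap[p,r]$ is compact and contains $[p,z]$ whenever it contains $z$. So it equals $[p,m]$ for some $m$, called the *median*. The concatenation of $[q,m]$ and $[m,r]$ is injective, and therefore
$$[q,r]=[q,m]\cup[m,r]\subseteq[q,p]\cup[p,r].$$
It follows that the condition $z\in[p,r]$ is locally constant in $r\in T\setminus\{z\}$. Hence every connected set containing $p$ and $q$ contains $[p,q]$, and $T$ is uniquely arcwise connected. Its $\rho$-balls are arcwise connected, so $T$ is homeomorphic to an ℝ-tree.

Invariant lengths correspond, through $d(p,q)=\ell(\alpha_{pq})$, to positive *additive functions* $\ell$ on nonconstant reduced paths. Here additive means additive under subdivision and invariant under reparametrization and reversal.

We use the following facts about $\Lambda$-trees [Ch, Chapters 2–3].

- A $0$-hyperbolic $\Lambda$-metric space with Gromov products in $\Lambda$ spans a $\Lambda$-tree, to which its isometries extend uniquely.
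- Reducing the metric of a $\Lambda$-tree modulo a convex subgroup $C$ gives a $\Lambda/C$-tree.
- An isometry $g$ is hyperbolic exactly when $d(s,g^2s)-d(s,gs)>0$. This difference is then its translation length $\|g\|$. An action is free and without inversions exactly when all $g\ne1$ are hyperbolic.
- A hyperbolic $g$ has an axis $A_g$, with $d(s,gs)=\|g\|+2d(s,A_g)$. For $n\neq0$ we have $A_{g^n}=A_g$ and $\|g^n\|=|n|\,\|g\|$.
- If $A_a\cap A_b=\emptyset$, then $\|ab\|=\|a\|+\|b\|+2d(A_a,A_b)$.

We put $\|1\|=0$.

**Lemma 1.** *An invariant $\Lambda$-length is a $0$-hyperbolic metric whose metric intervals are the arcs of $T$. The action on the $\Lambda$-tree spanned by $T$ is free and without inversions. For $g\ne1$ and $p\in T$, the projection $m$ of $p$ to $A_g$ lies in $[p,gp]\subseteq T$, and $\|g\|=d(m,gm)$.*

*Proof.* If $m$ is the median of $p,q,r$, then
$$d(q,p)+d(p,r)-d(q,r)=2d(p,m).$$
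This gives the triangle inequality, with equality exactly when $p\in[q,r]$. It also identifies the Gromov product at $p$ with the length of $[p,q]\cap[p,r]$. Initial subarcs of an arc are nested, so $d$ is $0$-hyperbolic.

Now let $m$ be the median of $g^{-1}p,p,gp$. Both $m$ and $gm$ lie in $[p,gp]$, and $d(p,m)=d(gp,gm)$.

Suppose $gm\in[p,m]$. Then $g^2m$ and $m$ both lie in $[gp,gm]$ at distance $d(p,gm)$ from $gp$. So $g^2m=m$ and $g^2=1$, contrary to (F3). Hence $m$ strictly precedes $gm$, and
$$d(p,g^2p)-d(p,gp)=d(p,gp)-2d(p,m)=d(m,gm)>0.$$
The remaining assertions follow. ∎

**Proof of Theorem A.** Let $N_n(\alpha)$ be the largest number of parameter intervals with disjoint interiors whose images under $\alpha$ have diameter at least $1/(n+1)$. It is finite by uniform continuity, and invariant under reparametrization and reversal. Moreover,
$$|N_n(\alpha\alpha')-N_n(\alpha)-N_n(\alpha')|\le1,\qquad N_n(\alpha)\to\infty\ \text{ if $\alpha$ is nonconstant}.\tag{2}$$
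So the class of $(N_n(\alpha))_n$ in $\Lambda_{\mathcal U}$ is a positive additive function. Apply Lemma 1.

For compact $X$, write $X=\varprojlim X_n$ as in [FZ2]. Let $N_n(\alpha)$ instead count the successive vertices visited by the projection of $\alpha$ to $X_n$, suppressing consecutive repetitions. The inequality in (2) is again clear.

If $\alpha$ is nonconstant, so is its projection to some $X_k$. That projection meets arbitrarily many vertices of the iterated subdivisions of $X_k$, and their preimages in $X_n$ are vertices for large $n$. So (2) holds, and we obtain an invariant length.

By [FZ2, Corollaries 6.28 and 6.32], $\overline\xi$ is the word sequence spelled by the arc from the base point to $\xi$. Also, $\overline\xi\Cap\overline\eta$ eventually differs by at most one letter per word from the sequence spelled by the intersection of the two arcs. This gives (1). ∎

## 3. Lexicographic lengths: proof of Theorem B(1)

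**Lemma 2.** *For $Y\subseteq X$ there are additive real functions $\mu_n\ge0$, $n\in\mathbb N$, on the nonconstant reduced paths in $Y$, such that all $\mu_n(\alpha)$ vanish exactly when $\alpha$ lies in $w(Y)$. If $w(Y)=\emptyset$, then $\mu_0$ is positive.*

*Proof.* Let $\sigma(y,z)$ be the infimum of the diameters of paths in $Y$ from $y$ to $z$, truncated at $1$. This is a metric on $Y$. Paths in $Y$ are $\sigma$-continuous, and small $\sigma$-balls are path-connected.

Each $y\in Y\setminus w(Y)$ lies in a path-connected open $\sigma$-ball $U$ containing no essential loop. This ball misses $w(Y)$. Nonconstant reduced paths in $U$ are injective, and $U$ is uniquely arcwise connected by (F2). By [MO], $U$ has an ℝ-tree metric compatible with $\sigma$. Choose a locally finite partition of unity $(\varphi_i)$ on $(Y\setminus w(Y),\sigma)$, with supports in such balls $U_i$.

Let $\alpha$ be a nonconstant reduced path in $Y$. Arc length in $U_i$ defines a locally finite nonatomic measure $m_i$ of full support on the open set $\alpha^{-1}(U_i)$. Hence
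$$m_\alpha=\sum_i(\varphi_i\circ\alpha)\,m_i$$
is a locally finite nonatomic measure of full support on the open set $\alpha^{-1}(Y\setminus w(Y))$.

Put $K_n=\{y:\sigma(y,w(Y))\ge1/(n+1)\}$, with $K_n=Y$ if $w(Y)=\emptyset$. The sets $\alpha^{-1}(K_n)$ are compact and exhaust $\alpha^{-1}(Y\setminus w(Y))$. So $\mu_n(\alpha)=m_\alpha(\alpha^{-1}(K_n))$ has the required properties. ∎

**Lemma 3.** *An additive real function $\mu$ on the nonconstant reduced paths in $X^\beta$ extends to an additive real function on those in $X$.*

*Proof.* First, if a path $\alpha$ satisfies $\alpha([0,1))\subseteq X^\beta$, then $\alpha(1)\in X^\beta$. This follows by induction on $\beta$. At a successor step, transport small essential loops at $\alpha(t)$ along $\alpha|_{[t,1]}$, with $t$ close to $1$.

So for any path $\alpha$, the components $J$ of $\alpha^{-1}(X^\beta)$ are closed. For reduced $\alpha$ put
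$$s_k(\alpha)=\sum_{\operatorname{diam}\alpha(J)\ge1/k}\mu(\alpha|_J).$$
The sum is finite by uniform continuity.

A subdivision $\alpha=\alpha'\alpha''$ splits at most one component, and its nondegenerate pieces have images of positive diameter. Hence $s_k(\alpha)=s_k(\alpha')+s_k(\alpha'')$ for large $k$. If $\alpha$ lies in $X^\beta$, then $s_k(\alpha)=\mu(\alpha)$ for large $k$.

Now apply to $(s_k(\alpha))_k$ a fixed linear functional on the space of all real sequences that sends each eventually constant sequence to its limit. ∎

**Proof of Theorem B(1).** For $\beta<\kappa$, apply Lemma 2 to $X^\beta$ and extend the resulting functions by Lemma 3. Use the $n$th extension as coordinate $\omega\beta+n$ of an additive function $\ell$ with values in $\mathbb R^{\omega\kappa}$.

For a nonconstant reduced path $\alpha$, there is a largest $\beta$ such that $\alpha$ lies in $X^\beta$. All coordinates of $\ell(\alpha)$ before $\omega\beta$ vanish. The coordinates $\omega\beta+n$ are nonnegative and not all zero. Thus $\ell(\alpha)>0$, whatever the signs of the later coordinates.

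If $X^{\beta+1}\neq\emptyset$, the first nonzero coordinate has index less than $\omega(\beta+1)\le h$. Otherwise its index is $\omega\beta<h^+$, and this is less than $h$ if $\alpha$ is an essential loop. So truncating $\ell$ gives an invariant $\mathbb R^{h^+}$-length.

By Lemma 1, each $\|g\|$ with $g\ne1$ is the length of an essential reduced loop. It therefore has nonzero image in $\mathbb R^h$, and $g$ remains hyperbolic on the quotient $\mathbb R^h$-tree. ∎

## 4. Estimates for an arbitrary free action

In §§4–6, $G$ acts by isometries, freely and without inversions, on an arbitrary $\Lambda$-tree $(S,d)$. We start with two observations.

**(O1)** If $a,b$ do not commute, then $A_a\cap A_b$ contains no segment of length $\|a\|+\|b\|$. Otherwise, after inverting $a$ or $b$ as needed, $ab$ and $ba$ would agree at an endpoint of that segment.

**(O2)** The sets $F_g(\lambda)=\{s:d(s,gs)\le\lambda\}$ are convex. If $\lambda\ge\|a\|,\|b\|,\|ab\|$, then $F_a(\lambda)$ meets $F_b(\lambda)$. For nontrivial $a,b$, take a common point of the axes, or an endpoint of the bridge between them.

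We also use Helly's property: three pairwise intersecting convex subsets of $S$ have a common point.

**Lemma 4.** *Suppose $a,b$ do not commute. Then any two points of $F_a(\lambda)\cap F_b(\lambda)$ are at distance at most $3\lambda$. Moreover, for all $u\in G$ and $s\in S$,*
$$d(s,us)\le7\max\{d(s,as),\,d(s,bs),\,\|u\|,\,\|au\|,\,\|bu\|\}.$$

*Proof.* Let $s,z\in F_a(\lambda)\cap F_b(\lambda)$. The largest distance $\delta$ from one of these points to one of the two axes satisfies $2\delta\le\lambda$. If $d(s,z)>3\lambda$, removing length $\delta$ from both ends of the segment from $s$ to $z$ leaves a segment in $A_a\cap A_b$ longer than $2\lambda$. This contradicts (O1).

Now let $\lambda$ be the displayed maximum. By (O2) and Helly's property, there is $z\in F_a(\lambda)\cap F_b(\lambda)\cap F_u(\lambda)$. Then $d(s,us)\le2d(s,z)+\lambda\le7\lambda$. ∎

For a convex subgroup $C\le\Lambda$, a *$C$-class* is an equivalence class of the relation $d(s,z)\in C$ on $S$.

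**Lemma 5.** *If $H\le G$ is nonabelian and $\|g\|\in C$ for all $g\in H$, then $H$ preserves exactly one $C$-class. It is the only $C$-class preserved by any given noncommuting pair in $H$.*

*Proof.* Choose noncommuting $a,b\in H$. By (O2), they preserve a common class. By Lemma 4, this class is unique and is preserved by every $u\in H$. ∎

For $p\in T$, define the *size* of $g$ at $p$ by
$$|g|=\max\{d_X(\pi p,y):y\in\pi[p,gp]\}.$$
It vanishes only for $g=1$, and $|g^{-1}|=|g|$. Also $|gg'|\le\max(|g|,|g'|)$, with equality when $|g|\ne|g'|$.

Furthermore, $|g^k|=|g|$ for $k\ne0$. Indeed, apply Lemma 1 to the length from Theorem A. For $g\neq1$ and $k\ge1$, the arc $[p,g^kp]$ contains $[p,gm]$, and $\pi[p,gm]=\pi[p,gp]$. By (F3), nontrivial commuting elements generate a cyclic group, so they have the same size.

**Lemma 6.** *If $|x|\ne|y|$, then $\|x^{10}y^{10}\|\ge\max(\|x\|,\|y\|)$.*

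*Proof.* This is clear if $x$ or $y$ is trivial. Otherwise they do not commute, so by (F3) they freely generate a free group. Since $x^{10}y^{10}$ and $y^{10}x^{10}$ are conjugate, we may assume $\tau:=\|x\|\ge\|y\|$.

Let $P$ be the projection onto $A=A_x$. Let $s\in A$ be a point nearest to $A_y$, and let $v=y^{\pm10}$.

If $A\cap A_y=\emptyset$, then $P(vs)=s$. Otherwise both $s$ and $P(vs)$ lie in $A\cap A_y$. In either case $d(s,P(vs))\le2\tau$, by (O1).

The set $P(vA)$ is a point or equals $A\cap vA$. Since $x$ and $vxv^{-1}$ do not commute, (O1) bounds the distances in this set by $2\tau$. So $P(vA)$ lies within $4\tau$ of $s$.

Put $g=x^5y^{10}x^5$, a conjugate of $x^{10}y^{10}$. Then $P(gs)$ is within $4\tau$ of $x^5s$, and $P(g^{-1}s)$ is within $4\tau$ of $x^{-5}s$. These projections lie on opposite sides of $s$, at distance at least $\tau$ from it. Hence $s$ lies between $g^{-1}s$ and $gs$, and $\|g\|=d(s,gs)\ge\tau$. ∎

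Write $x*y=x^{10}y^{10}$ and
$$W(x_1,\dots,x_l;z)=x_1*(x_2*(\cdots*(x_l*z))).$$
If $|x_1|>\dots>|x_l|>|z|$, repeated use of Lemma 6 gives
$$\|W(x_1,\dots,x_l;z)\|\ge\max\{\|x_1\|,\dots,\|x_l\|,\|z\|\}.\tag{3}$$

## 5. The local obstruction

For $Y\subseteq X$, $\pi p\in Y$ and $\varepsilon>0$, define the subgroup
$$G(Y,p,\varepsilon)=\{g\in G:\pi[p,gp]\subseteq Y\cap B(\pi p,\varepsilon)\},$$
where the ball is open. Let $C(Y,p,\varepsilon)$ be the convex subgroup of $\Lambda$ generated by the translation lengths of its elements. Every element of $C(Y,p,\varepsilon)$ is bounded above by one of these translation lengths, since $\|g^n\|=n\|g\|$.

If $\pi p\in w(Y)$, then $G(Y,p,\varepsilon)$ has nontrivial elements of different sizes, so it is nonabelian. Replacing $p$ by $gp$ conjugates it by $g$.

The inclusion $[p,gp]\subseteq[p,z]\cup[z,gz]\cup g[z,p]$ gives the following.

**(M)** If $\pi[p,z]\subseteq Y\cap B(\pi p,\varepsilon)$, then $G(Y,z,\varepsilon')\subseteq G(Y,p,\varepsilon)$ for all small $\varepsilon'$.

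**Lemma 7.** *Let $a_0,a_1,\ldots\in G(Y,p,\varepsilon)$ have sizes strictly decreasing to $0$. Partition $\mathbb N$ into nonempty finite intervals $I_0<I_1<\cdots$. Let $P_i$ be a finite positive word in the $a_m$ with $m\in I_i$ and in unknowns $z_j$ with $j>i$. Then the system $z_i=P_i$ has a solution in $G(Y,p,\varepsilon)$ with $|z_i|\le|a_{\min I_i}|$.*

*Proof.* Use $p$ to identify $G$ with $\pi_1(X,\pi p)$, and represent the $a_m$ by reduced loops. Let $\zeta_i^k$ be the constant loop for $i\ge k$. For $i<k$, define $\zeta_i^k$ by downward induction as the concatenation prescribed by $P_i$, giving each factor equal time.

For $k'>k$, the loop $\zeta_i^{k'}$ arises from $\zeta_i^k$ by replacing finitely many constant subloops at $\pi p$ with loops that stay within $|a_{\min I_k}|$ of $\pi p$. In particular, a value different from $\pi p$ never changes again. So $\zeta_i^k$ converges uniformly to a loop $\zeta_i$ in the union of the loops $a_m$ with $m\ge\min I_i$. These loops satisfy the equations. By (F2), their classes have the stated properties. ∎

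**Proposition 8.** *If $\pi p\in w(Y)$ and $C(Y,p,\varepsilon)$ is the same group $C$ for all $\varepsilon\le\varepsilon_0$, then $\Lambda$ is large.*

*Proof.* Let $E\subseteq C$ be countable. We construct a $\ll$-increasing family in $C$, indexed by $\mathbb Q$, lying above the convex subgroup generated by $E$. Repeating this $\omega_1$ times proves the proposition.

*Step 1: the letters.* Put $H=G(Y,p,\varepsilon_0)$. By Lemma 5, there is $s\in S$ such that $L(g):=d(s,gs)$ lies in $C$ for all $g\in H$. The function $L$ is subadditive, and $L(g^{-1})=L(g)\ge\|g\|$.

By hypothesis, every element of $C$ is bounded by translation lengths of elements of $H$ of arbitrarily small size. So we can choose nontrivial $a_m\in H$, with sizes strictly decreasing to $0$, such that

- $\|a_m\|\ge L(a_i)$ for $i<m$;
- each element of $E$ is bounded in absolute value by some $\|a_m\|$.

Let $B$ be the convex subgroup generated by the $L(a_m)$. It contains $E$.

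*Step 2: the equations.* Enumerate $\mathbb Q=\{q_0,q_1,\dots\}$ and put $Q_n=\{q_0,\dots,q_n\}$. Introduce unknowns $z_{n,q}$ for $q\in Q_n$. Order them by increasing $n$, and for fixed $n$ by *decreasing* $q$.

In this order, allocate consecutive blocks of the letters $a_m$ to the unknowns. The block of $z_{n,q}$ consists of one letter $b$, followed by three letters $b_{r,1},b_{r,2},b_{r,3}$ for each $r\in Q_n$ with $r<q$. Impose the equation
$$z_{n,q}=W\Big(b^{k_n},\ \big((b_{r,j}\,z_{n,r})^{k_n}\big)_{r,j}\ ;\ z_{n+1,q}\Big),\tag{4}$$
where the entries are listed in the order of their letters. Every unknown on the right comes later than $z_{n,q}$. Put $g_{q_i}=z_{i,q_i}$.

The exponents $k_n$ are chosen recursively. Substituting the equations with first index less than $n$ expresses each $g_r$, $r\in Q_n$, as a finite word in letters $a_m$ and unknowns $z_{n,r'}$ with $r'\le r$. Let $M_n\ge1$ bound the lengths of these words. It depends only on $k_0,\dots,k_{n-1}$. Set $k_n=(n+1)M_n$.

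Solve (4) in $H$ by Lemma 7. Each unknown on the right of (4) has smaller size than every letter in the block. So the entries of $W$ have strictly decreasing sizes, and (3) applies. In particular $\|z_{n,q}\|\ge\|z_{n+1,q}\|$. Thus, for $q\in Q_n$ and the letters in the block of $z_{n,q}$,
$$L(g_q)\ge k_n\|b\|,\qquad L(g_q)\ge k_n\|b_{r,j}z_{n,r}\|.\tag{5}$$

*Step 3: comparison.* In (5) we have $b=a_m$ for some $m\ge n$, and $k_n>n$. Letting $n$ grow shows that $L(g_q)$ exceeds every element of $B$.

For $r<q$ in $Q_n$, apply Lemma 4 to the pair $b_{r,1}b_{r,3}^{-1}$, $b_{r,2}b_{r,3}^{-1}$ and to $u=b_{r,3}z_{n,r}$. The two elements of the pair have distinct nonzero sizes, so they do not commute. Their $L$-values lie in $B$, as does $L(u)-L(z_{n,r})$. Together with (5), this gives
$$k_nL(z_{n,r})\le7k_n\max_j\|b_{r,j}z_{n,r}\|\le7L(g_q)\qquad\text{in }\Lambda/B.$$
On the other hand, subadditivity gives
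$$L(g_r)\le M_n\max\{L(z_{n,r'}):r'\in Q_n,\ r'\le r\}\qquad\text{in }\Lambda/B.$$
Hence, for fixed $r<q$, we have $(n+1)L(g_r)\le7L(g_q)$ in $\Lambda/B$ for all large $n$. Since $L(g_r)$ is positive in $\Lambda/B$, it follows that $L(g_r)\ll L(g_q)$ in $\Lambda$. So $(L(g_q))_{q\in\mathbb Q}$ is the required family. ∎

## 6. The lower bound: proof of Theorem B(2)

**Lemma 9.** *Let $J=[p,q]$ be an arc with $\pi J\subseteq w(Y)$. Suppose that either*

1. *$q=gp$ and $\lambda=\|g\|$; or*
2. *$S$ is spanned by $T$ with an invariant length, and $\lambda=d(p_1,q_1)$ for distinct interior points $p_1,q_1$ of $J$.*

*Then $Z=\{z\in J:\lambda\in C(Y,z,\varepsilon)\text{ for all }\varepsilon>0\}$ is closed and nonempty.*

*Proof.* The complement of $Z$ in $J$ is open by (M).

Suppose $Z$ is empty, and let $C$ be the largest convex subgroup not containing $\lambda$. For each $z\in J$ and all small $\varepsilon$, the nonabelian group $G(Y,z,\varepsilon)$ has translation lengths in $C$. By Lemma 5, it preserves a unique $C$-class $c(z)$, which does not depend on $\varepsilon$. By (M) and uniqueness, $c$ is locally constant on $J$. Hence $c(p)=c(q)$.

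In case 1, $c(q)=g\,c(p)$. So $g$ preserves a $C$-class, and $\lambda=\|g\|\in C$. This is a contradiction.

In case 2, let $p,p_1,q_1,q$ occur in this order. Choose noncommuting $a,b\in G(Y,p,\varepsilon)$, with $\varepsilon$ so small that they preserve $c(p)$ and that $[p,ap]\cup[p,bp]$ misses $p_1$. Let $K$ be the convex hull of $\{p,ap,bp\}$ in $S$.

The set $K$ meets both axes. Apply Helly's property to $K$ and the two intersecting convex sets $\{s:d(s,as)\in C\}$ and $\{s:d(s,bs)\in C\}$. By Lemma 5, it shows that $K$ meets $c(p)$.

The projection of $K$ to the segment of $S$ from $p$ to $q$ lies between $p$ and $p_1$. So some point of $c(p)$ projects between $p$ and $p_1$. Likewise some point of $c(q)$ projects between $q_1$ and $q$. These two points are at distance at least $\lambda\notin C$, contradicting $c(p)=c(q)$. ∎

Every countable linear order embeds in $\mathbb Q$, so a large $\Lambda$ has chains of every countable type. For the rest of this section we may therefore assume that $\Lambda$ is not large. Write
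$$C_\gamma(p,\varepsilon)=C(X^\gamma,p,\varepsilon),\qquad D_\beta(p)=\bigcap_{\gamma<\beta,\ \varepsilon>0}C_\gamma(p,\varepsilon)\quad(\beta\ge1,\ \pi p\in X^\beta).$$
The groups $C_\gamma(p,\varepsilon)$ decrease as $\gamma$ increases. Applying Lemma 9 to each $Y=X^\gamma$ with $\gamma<\beta$ gives nested nonempty compact sets. Therefore:

**(P)** If $\beta\geq1$, $\pi J\subseteq X^\beta$, and $\lambda$ is as in Lemma 9, then $\lambda\in D_\beta(z)$ for some $z\in J$.

**Lemma 10.** *Let $\beta=\gamma+\delta$ be countable, with $\delta\ge1$. If $\pi p\in X^\beta$ and $\varepsilon>0$, then $C_\gamma(p,\varepsilon)\setminus D_\beta(p)$ contains a chain of type $\omega\delta$.*

*Proof.* We use induction on $\delta$, for all $\gamma,p,\varepsilon$ at once.

*The case $\delta=1$.* By Proposition 8, there are $\varepsilon=\varepsilon_0>\varepsilon_1>\cdots$ for which the groups $C_\gamma(p,\varepsilon_n)$ strictly decrease. Choose a positive element from each successive difference.

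*The case $\delta=\eta+1$, with $\eta\ge1$.* Put $\beta'=\gamma+\eta$. By Proposition 8, there are $\varepsilon'<\varepsilon$ and $g\in G(X^{\beta'},p,\varepsilon)$ with $\|g\|\notin C_{\beta'}(p,\varepsilon')$. By (P), $\|g\|\in D_{\beta'}(z)$ for some $z\in[p,gp]$.

The induction hypothesis at $z$, together with (M), gives a chain of type $\omega\eta$ in $C_\gamma(p,\varepsilon)\setminus D_{\beta'}(z)$. All its terms are $\gg\|g\|$. The first case gives a chain of type $\omega$ in $C_{\beta'}(p,\varepsilon')\setminus D_\beta(p)$. All its terms are $\ll\|g\|$. Concatenate the two chains.

*The case of a limit $\delta$.* Choose $\gamma=\gamma_0<\gamma_1<\cdots$ with supremum $\beta$, and write $\gamma_{n+1}=\gamma_n+\delta_n$. Then $\delta_n+1<\delta$.

Put $\varepsilon_0=\varepsilon$. Given $\varepsilon_n$, the induction hypothesis gives a chain of type $\omega\delta_n+\omega$ in $C_{\gamma_n}(p,\varepsilon_n)\setminus D_{\gamma_{n+1}+1}(p)$. Its term of index $\omega\delta_n$ lies outside $C_{\gamma_{n+1}}(p,\varepsilon_{n+1})$ for some $\varepsilon_{n+1}<\varepsilon_n$. The earlier terms then form a chain of type $\omega\delta_n$ in
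$$C_{\gamma_n}(p,\varepsilon_n)\setminus C_{\gamma_{n+1}}(p,\varepsilon_{n+1}).$$
Concatenating these chains gives one of type $\sum_n\omega\delta_n=\omega\delta$. ∎

**Proof of Theorem B(2).** The case $\beta=0$ is immediate. For $\beta\ge1$, Lemma 10 with $\gamma=0$ gives a chain of type $\omega\beta$ outside $D_\beta(z)$, for every $z$ over $X^\beta$.

An essential loop in $X^\beta$, once reduced, lifts to an arc $J$ as in case 1 of Lemma 9. If $T$ has an invariant length, use the action from Lemma 1; then an arc in $X^\beta$ lifts to an arc $J$ as in case 2. In either case (P) gives $z$ and a positive $\lambda\in D_\beta(z)$. Appending $\lambda$ to the chain for $z$ gives a chain of type $\omega\beta+1$. ∎

## 7. Proof of Theorem C

**(a) implies (c) and (d).** Use Theorem B(1). For countable $h$, the order on $\mathbb R^h$ is Borel and has countably many archimedean classes.

**Each of (c) and (d) implies (e).** This is clear for (c). By [HMS], every Borel linear order embeds in the lexicographic order $2^\alpha$ for some countable $\alpha$. It therefore has no strictly increasing sequence of length $\omega_1$.

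**(e) implies (b).** Suppose $G$ is $\Lambda$-free and $P\subseteq X$ is a Peano continuum with $w(P)=P$. For $\lambda>0$, put
$$Z_\lambda=\{\pi z\in P:\lambda\in C(P,z,\varepsilon)\text{ for all }\varepsilon>0\}.$$
The condition does not depend on the lift $z$. The sets $Z_\lambda$ are nested. They are closed, by (M) and the local path-connectedness of $P$.

By Lemma 9, $Z_{\|g\|}\neq\emptyset$ whenever $g\ne1$ and $\pi[z,gz]\subseteq P$ for some $z$. By compactness, some point $\pi p$ lies in all these sets. Then each $C(P,p,\varepsilon)$ contains all these translation lengths, so it does not depend on $\varepsilon$. By Proposition 8, $\Lambda$ is large.

**(b) implies (a).** Choose a complete metric on $X$, and suppose $X^\beta\ne\emptyset$ for every countable $\beta$. On the Polish space of pairs $(n,f)$, where $n\in\mathbb N$ and $f:[0,1]\to X$ is a path, declare $(n+1,f')\prec(n,f)$ when

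- $f'$ is uniformly within $2^{-n}$ of $f$, and $\operatorname{im}f\subseteq\operatorname{im}f'$;
- for each $0\le j\le2^n$, the image of $f'$ contains a simple closed curve in the closed $2^{-n}$-ball about $f(j2^{-n})$.

This relation is analytic, since embeddings of the circle form a $G_\delta$ set of maps and the inclusion conditions are closed.

If $f$ lies in $X^{\beta+1}$, there is such an $f'$ in $X^\beta$. To obtain it, reparametrize $f$ slightly and insert small essential loops at the points $f(j2^{-n})$. The image of an essential loop contains a simple closed curve, because otherwise it would be a dendrite and hence contractible.

If $\prec$ were well-founded, induction would show that $(n,f)$ has rank at least $\beta$ whenever $f$ lies in $X^\beta$. Constant paths would then have ranks unbounded in $\omega_1$. But a well-founded analytic relation on a Polish space has countable rank [K, Theorem 31.1].

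So there is an infinite descending sequence $(n,f_n)$. The $f_n$ converge uniformly to a path whose image $P$ is a Peano continuum containing every $\operatorname{im}f_n$. Every neighbourhood in $P$ of every point of $P$ contains a simple closed curve, which is essential by (F1). Since $P$ is locally path-connected, $w(P)=P$. This contradicts (b). ∎

## 8. Examples and scope

**Every countable level occurs.** For each countable $\beta$ there is a Peano continuum $P_\beta$, of dimension at most one, whose $\beta$th wild set is a single point $*$. The construction is of a familiar kind; compare [BM].

Given $P_\beta$ and a one-dimensional Peano continuum $K$, attach a null sequence of copies of $P_\beta$, by their points $*$, along a dense sequence of distinct points of $K$. Call the result $K(\beta)$. Its $\beta$th wild set is $K$. Indeed, density and local path-connectedness keep $K$ in every wild set up to stage $\beta$, while away from $K$ the wild sets are those of the individual copies.

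Take $P_0$ to be a point, and $P_{\beta+1}=\mathbb H(\beta)$, where $\mathbb H$ is the Hawaiian earring. At a limit stage, take the shrinking wedge of a cofinal sequence of earlier spaces.

The spaces $P_\beta$, $[0,1](\beta)$ and $S^1(\beta)$ realize the last three rows of the table in §1. For example, the fundamental group of a circle with a dense null sequence of Hawaiian earrings attached is $\mathbb R^{\omega+1}$-free but not $\mathbb R^\omega$-free.

**Topology.** An invariant length recovers the arcs of $T$, while the topology is given by the invariant metric $\rho$. When $w(X)\ne\emptyset$, the balls of an invariant length cannot all be open. If they were, compactness of arcs would bound each distance by a multiple of each positive element of $\Lambda$. The distances would then generate an archimedean group, contrary to Corollary D.

**What is not determined.** When $\kappa$ is a countable successor, Theorem B gives the least possible order type of archimedean classes among all ordered abelian groups. For a countable limit $\kappa$, we claim optimality only among the groups $\mathbb R^\alpha$. For spaces such as the Menger curve, every admissible $\Lambda$ is large and $\Lambda_{\mathcal U}$ is admissible, but we do not identify a smallest one.
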